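# Generalized Hyperkähler Geometries, Their Bi-hypercomplex T-duals and the $SU(3)$ WZW Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which $O(d,d)$ duals of a supersymmetric sigma model have commuting left and right complex structures. The answer is controlled by a Lagrangian subspace of $\mathbb C^{2d}$. We show that this subspace is constant over the target space as soon as a transversality condition holds at one point. We then consider any $\mathcal N=(4,4)$ target space of dimension $4n$ with $n$ commuting tri-holomorphic Killing vectors, $n-1$ of which have a common zero. We prove that it has exactly one bi-hypercomplex duality frame, and hence is locally determined by linear equations. Torsion and non-commuting complex structures are allowed, and the number $n-1$ cannot be lowered. The duality between the KK- and H-monopoles is an instance with $n=1$. As an example with $n=2$, we show that a single Buscher transformation maps the $SU(3)$ WZW model to a model of two twisted multiplets, which describes a ring of intersecting NS5-branes.

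## 1 Introduction

Extended supersymmetry equips the target space of a two-dimensional sigma model with left and right complex structures. When they commute, an $\mathcal N=(2,2)$ model is described by chiral and twisted chiral multiplets, and $\mathcal N=(4,4)$ supersymmetry reduces to linear equations for one potential [1]. The latter geometries are called bi-hypercomplex. When the structures do not commute, semi-chiral multiplets are needed [2], and the conditions for $\mathcal N=(4,4)$ supersymmetry are non-linear.

T-duality connects these classes. Its action on complex structures was found in [3] for one isometry and in [4] for $O(d,d)$. Kimura, Sasaki and Shiozawa [5] derived the one-isometry rule in the doubled formalism. They showed that it takes a Kähler structure to a commuting pair, and that it takes the hyperkähler structure of the KK-monopole to the bi-hypercomplex structure of the H-monopole.

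The transformation rule does not tell us which dual, if any, is commuting. Hassan [4] observed that commutativity is generically lost, and that it survives the dualization of directions on which a Kähler form vanishes. Cavalcanti and Gualtieri [6] gave a pointwise formula for the change of type. More recent work treats doubled and toric superspace models [7], Courant algebroid relations [8], and circle duals of commuting and of strong HKT structures [9]. For $\mathcal N=(4,4)$, bi-hypercomplex duals are known for toric hyperkähler metrics [10, 11], and the four-dimensional models with an isometry are well understood [12]. We know of no general existence result with torsion in higher dimensions.

In this paper we prove such a result. Suppose that a $4n$-dimensional $\mathcal N=(4,4)$ geometry has $n$ commuting symmetries, and that $n-1$ of them vanish at some point. We show that it has a unique bi-hypercomplex dual. The proof rests on a conservation law, which reduces the question to linear algebra in a single tangent space.

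The result applies to the group manifold $SU(3)$. This manifold has $\mathcal N=(4,4)$ supersymmetry [13], but its own superspace descriptions require semi-chiral multiplets [14, 15]. We find its bi-hypercomplex dual in closed form.

The paper is organized as follows. Section 2 collects the known facts that we use. In Section 3 we derive the conservation law. In Section 4 we obtain a criterion for a dual to be bi-hypercomplex and prove the existence result. Section 5 treats $SU(3)$, and Section 6 contains our conclusions. Throughout, T-duality means the classical, local action of $O(d,d;\mathbb R)$.

## 2 $\mathcal N=(2,2)$, $\mathcal N=(4,4)$ geometries and duality frames

### 2.1 Target space geometries

Let $M$ be a connected $D$-dimensional manifold with a Riemannian metric $g$ and a closed three-form $H$. We define
$$
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z).
$$
A *bi-hermitian structure* is a pair of orthogonal integrable complex structures with $\nabla^\pm J_\pm=0$. Unlike [5], we do not require them to commute. The numbers of chiral and twisted chiral directions are
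$$
n_c=\dim_{\mathbb C}\ker(J_+-J_-),\qquad n_t=\dim_{\mathbb C}\ker(J_++J_-).
$$
The kernel of $[J_+,J_-]$ is the direct sum of these two kernels, so
$$
\operatorname{rank}[J_+,J_-]=D-2n_c-2n_t. \tag{2.1}
$$

An $\mathcal N=(4,4)$, or *generalized hyperkähler*, geometry has $D=4n$ and two quaternionic triples $J_{a,\pm}$ of such structures. We write $J_{u,\pm}=u^aJ_{a,\pm}$ for $u\in S^2$. The geometry is *bi-hypercomplex* if $[J_{a,+},J_{b,-}]=0$ for all $a,b$. The triples then generate $\mathbb H\otimes\mathbb H=\operatorname{End}(\mathbb R^4)$. Each tangent space is therefore $\mathbb R^4\otimes\mathbb R^n$, and every pair $(J_{u,+},J_{v,-})$ has $n_c=n_t=n$.

Bi-hypercomplex geometries are the twisted multiplet models of [1]. We recall why. Let $\mathcal D$ be the Obata connection, the unique torsion-free connection preserving the $J_{a,+}$. Put $A(X,Y)=(\mathcal D_XJ_{b,-})Y$.

A commuting bi-hermitian pair is constant in chiral and twisted chiral coordinates [1]. Thus $J_{b,-}$ is holomorphic with respect to each $J_{a,+}$, which gives
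$$
A(J_{a,+}X,Y)=J_{a,+}A(X,Y)=A(X,J_{a,+}Y).
$$
Evaluating $A(J_{1,+}X,J_{2,+}Y)$ in both orders shows that $A=0$.

The curvature of $\mathcal D$ therefore acts only on the factor $\mathbb R^n$. Apply the first Bianchi identity to $x\otimes e$, $y\otimes e'$ and $z\otimes e''$, with $z\notin\operatorname{span}(x,y)$. The component along $z$ shows that the curvature vanishes.

Hence there are affine coordinates $q^i=\varphi^i+\mathbf j\chi^i\in\mathbb H$ in which the triples are right and left multiplications. Hermiticity forces $g=G_{ij}\,dq^i\cdot dq^j$ with $G$ real and symmetric. The $\mathcal N=(2,2)$ potential of [1] then obeys the linear equations
$$
K_{\varphi^i\bar\varphi^j}=K_{\varphi^j\bar\varphi^i}=-K_{\chi^i\bar\chi^j}\quad(=G_{ij}). \tag{2.2}
$$
A vector field preserving both triples also preserves $\mathcal D$, so it has the form
$$
\delta q^i=A^i{}_jq^j+b^i,\qquad A\in\mathfrak{gl}(n,\mathbb R),\quad b\in\mathbb H^n. \tag{2.3}
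$$

### 2.2 Generalized geometry and $O(d,d)$ transformations

On $TM\oplus T^*M$ we use the pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and the bracket
$$
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi .
$$
Write $H=dB$ and $(BX)_\mu=B_{\mu\nu}X^\nu$. A bi-hermitian structure defines
$$
\ell_\pm=\{X+(B\mp g)X\;:\;X\in T^{0,1}_\pm\},\qquad L=\ell_+\oplus\ell_- . \tag{2.4}
$$
By Gualtieri's theorem [16], $\ell_\pm$ and $L$ are closed under the bracket, and $L$ is maximally isotropic. The elements of $L\cap T^*_{\mathbb C}$ are the covectors of type $(1,0)$ for both $J_+$ and $J_-$. We call them *chiral covectors*. They form a space of dimension $n_c$. Replacing $J_-$ by $-J_-$ exchanges $n_c$ and $n_t$.

By a *symmetry* we mean a vector field preserving $g$, $H$ and all the complex structures. Let $\mathfrak t$ be a $d$-dimensional space of commuting symmetries with basis $k_I$. Let $\mathfrak t_x\subset\mathfrak t$ consist of those that vanish at $x$.

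We obtain coordinates $(t,s)$ near $x$ by exponentiating the normal space to the orbit and then flowing along a complement of $\mathfrak t_x$. The complement translates $t$. The algebra $\mathfrak t_x$ acts linearly on $s$, and this action is faithful because a Killing vector is determined by its one-jet. In particular, $M^\circ=\{x:\mathfrak t_x=0\}$ is open and dense.

If $H(k_I,k_J,k_K)=0$, then an invariant $B$ exists near every point. To see this, expand $H$ in the $dt$. The coefficients are closed invariant forms of positive degree in $s$, and the radial homotopy operator gives them invariant primitives. Until Section 4.2 we assume that an invariant $B$ has been chosen on $M$.

Near a point of $M^\circ$, take coordinates $(x^m,y^I)$ with $k_I=\partial/\partial y^I$. An element $\mathcal O\in O(d,d)$ acts on the components $(X^I,\xi_I)\in\mathfrak t\oplus\mathfrak t^*$ and fixes the others. Let $Q_\pm X$ be the vector part of $\mathcal O(X+(B\mp g)X)$. The dual geometry is
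$$
L'=\mathcal OL,\qquad J'_\pm=Q_\pm J_\pm Q_\pm^{-1},\qquad g'(Q_\pm X,Q_\pm Y)=g(X,Y). \tag{2.5}
$$
It is again bi-hermitian, or generalized hyperkähler [4, 6]. The rule of [5] is the case in which $\mathcal O$ exchanges one pair $X^y\leftrightarrow\xi_y$.

We call the real Lagrangian subspace
$$
\Lambda=\mathcal O^{-1}(\mathfrak t^*)\subset\mathfrak t\oplus\mathfrak t^*
$$
the *duality frame*. It determines $\mathcal O$ up to linear changes of the dual coordinates and constant shifts of $B'$. Every frame has the form
$$
\Lambda(U,\varepsilon)=\{(\alpha,\beta):\ \alpha\in U,\ \beta|_U=\varepsilon(\cdot,\alpha)\},\qquad U\subset\mathfrak t,\quad\varepsilon\in\wedge^2U^*. \tag{2.6}
$$
The frame $\Lambda(U,0)$ is the Buscher dual along $U$.

## 3 A conservation law for T-duality of bi-hermitian structures

We first separate the frame-independent data. At any $x\in M$, consider the map
$$
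\hat L_x=\{(\alpha,\xi)\in\mathfrak t_{\mathbb C}\oplus T^*_{x,\mathbb C}:\ \alpha^Ik_I(x)+\xi\in L_x\}\ \longrightarrow\ (\mathfrak t\oplus\mathfrak t^*)_{\mathbb C}, \tag{3.1}
$$
which sends $(\alpha,\xi)$ to $(\alpha,\beta)$ with $\beta_I=\xi(k_I)$. We denote its image by $\Gamma_x$ and its kernel by $N_x$, and we put $m(x)=\dim N_x$. Thus $\Gamma_x$ is the pull-back of $L_x$ to $\mathfrak t$ in the sense of Dirac geometry [17].

The space $N_x$ consists of the chiral covectors that annihilate all $k_I$. Since $L$ is maximally isotropic,
$$
N_x=\operatorname{ann}\big(\operatorname{pr}L_x+\operatorname{span}_{\mathbb C}k_I(x)\big), \tag{3.2}
$$
where $\operatorname{pr}$ takes the vector part. Now $\hat L_x$ is isomorphic to the kernel of the map $\mathfrak t_{\mathbb C}\oplus L_x\to T_{x,\mathbb C}$ given by $(\alpha,e)\mapsto\alpha^Ik_I-\operatorname{pr}e$. By (3.2) this map has rank $D-m$. Hence $\dim\hat L_x=d+m$ and $\dim\Gamma_x=d$. The isotropy of $L_x$ then makes $\Gamma_x$ Lagrangian.

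For $x\in M^\circ$, the chiral covectors of the dual correspond to
$$
L\cap\mathcal O^{-1}T^*_{\mathbb C}=L\cap(\operatorname{span}dx^m\oplus\Lambda)_{\mathbb C}.
$$
This is the preimage of $\Lambda_{\mathbb C}$ under (3.1). Therefore
$$
n_c'(x)=m(x)+\dim(\Lambda_{\mathbb C}\cap\Gamma_x). \tag{3.3}
$$
Equation (3.3) is an $O(d,d)$-covariant form of the type-change formula of [6]. The new ingredient is the dependence of $\Gamma_x$ on $x$, which we now determine.

On the open set $\Omega=\{m=0\}$, the spaces $\hat L_x\cong\Gamma_x$ form smooth bundles. Take two local sections
$$
e_j=\alpha_j^Ik_I+\xi_j,\qquad \gamma_j=(\alpha_j,\beta_j),\qquad j=1,2,
$$
and write $X_j=\alpha_j^Ik_I$ and $\mathcal L_I=\mathcal L_{k_I}$. Cartan's formula and $[k_I,k_J]=0$ give
$$
\begin{aligned}
[X_1,X_2]&=\alpha_1^I\mathcal L_IX_2-\alpha_2^I\mathcal L_IX_1,\\
\mathcal L_{X_1}\xi_2&=\alpha_1^I\mathcal L_I\xi_2+\beta_{2I}\,d\alpha_1^I,\\
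\iota_{X_2}d\xi_1&=\alpha_2^I\mathcal L_I\xi_1-\alpha_2^I\,d\beta_{1I}.
\end{aligned}
$$
Combining them, we find
$$
[e_1,e_2]=\alpha_1^I\mathcal L_Ie_2-\alpha_2^I\mathcal L_Ie_1+\langle d\gamma_1,\gamma_2\rangle. \tag{3.4}
$$
The bundle $L$ is involutive and invariant. Hence the one-form $\langle d\gamma_1,\gamma_2\rangle$ lies in $L$, and it is a chiral covector.

This covector annihilates every $k_I$. Indeed, the derivative $k_I(\gamma_1)$ is the image under (3.1) of $(k_I(\alpha_1),\mathcal L_I\xi_1)\in\hat L$, and $\Gamma$ is isotropic. The covector thus lies in $N=0$, so
$$
\langle d\gamma_1,\gamma_2\rangle=0. \tag{3.5}
$$
All derivatives of a section of $\Gamma$ therefore lie in $\Gamma^\perp=\Gamma$. This means that $\Gamma$ is locally constant on $\Omega$.

It remains to show that $\Omega$ is connected. We use the holomorphic reduction of [16]. The bundle $\ell_+$ projects isomorphically onto $T_+^{0,1}$. For sections $l$ of $\ell_+$ and $e$ of $L$, the class of $[l,e]$ modulo $\ell_+$ is tensorial in $l$. It defines a $\bar\partial$-operator on $L/\ell_+$, which is integrable by the Jacobi identity.

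The projection $\operatorname{pr}$ preserves brackets, and the $k_I$ preserve $J_+$. Consequently
$$
(L/\ell_+)\oplus\mathfrak t_{\mathbb C}\longrightarrow T_{\mathbb C}/T_+^{0,1}
$$
is a holomorphic bundle map on $(M,J_+)$. By (3.2) its corank is $m$. If $\Omega$ is not empty, its complement is therefore a proper complex analytic subset, and $\Omega$ is dense and connected. We have obtained the following conservation law.

> **(A)** If $m$ vanishes at one point, then it vanishes on a connected dense open set $\Omega$, and $\Gamma_x$ is a constant subspace $\Gamma$ there. In every duality frame, $n'_c=\dim(\Lambda_{\mathbb C}\cap\Gamma)$ on $\Omega\cap M^\circ$.

The point at which we evaluate $\Gamma$ need not belong to $M^\circ$. We may compute $\Gamma$ at a zero of the Killing vectors, where the Buscher rule itself is singular. We exploit this in the next section.

As a first application, let $M$ be Kähler with $B=0$ and $\omega(k_I,k_J)=0$. For the pair $(J,J)$ we have $L=T^{0,1}\oplus T^{*1,0}$, so $m=D/2-d$ and $\Gamma_x=\mathfrak t^*_{\mathbb C}$ on $M^\circ$. For $(J,-J)$ the bundle $L$ is the graph of $\pm i\omega$, so $m=0$ and $\Gamma=\mathfrak t_{\mathbb C}$. In the frame (2.6) with $r=\dim U$, equations (3.3) and (2.1) give
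$$
n_c'=\tfrac D2-r,\qquad n_t'=r-\operatorname{rank}\varepsilon,\qquad \operatorname{rank}[J'_+,J'_-]=2\operatorname{rank}\varepsilon. \tag{3.6}
$$
The commutativity found in [4, 5] is the case $\varepsilon=0$.

## 4 T-duality from generalized hyperkähler to bi-hypercomplex geometries

### 4.1 A criterion for bi-hypercomplex frames

Let $M$ be generalized hyperkähler of dimension $4n$. Each pair $(J_{u,+},J_{v,-})$ has its own $L_{uv}$ and $m_{uv}$. We call $(u,v)$ *admissible* if $m_{uv}$ vanishes somewhere. By (A), an admissible pair defines a constant subspace $\Gamma_{uv}$.

Suppose that the frame $\Lambda$ is bi-hypercomplex on some open set. Every pair then has $n_c'=n$, and (A) gives
$$
\dim(\Lambda_{\mathbb C}\cap\Gamma_{uv})=n \tag{4.1}
$$
for every admissible pair.

Conversely, suppose that (4.1) holds on a set of admissible pairs that is open and dense in $S^2\times S^2$. It then holds for both $(u,v)$ and $(u,-v)$ on a dense set of pairs. For these, $n_c'=n_t'=n$ at a dense set of points, and the commutator vanishes there by (2.1). By continuity in $x$, $u$ and $v$, all the commutators vanish.

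When generic pairs are admissible, (4.1) is thus necessary and sufficient. For $d=n$ it reads
$$
\Gamma_{uv}=\Lambda_{\mathbb C}. \tag{4.2}
$$
In this case a bi-hypercomplex frame exists exactly when $\Gamma_{uv}$ is real and independent of $(u,v)$, and the frame is then unique.

For example, let $M$ be hyperkähler with $B=0$, and let $u\ne v$. Every complex vector splits as $X=X_++X_-$, with $X_+$ and $X_-$ of type $(0,1)$ for $J_u$ and $J_v$ respectively. Explicitly,
$$
X_+=-(J_u-J_v)^{-1}(i+J_v)X.
$$
Hence $L_{uv}$ is the graph of a complex linear combination of the Kähler forms $\omega_a$, and $m_{uv}=0$.

If all $\omega_a(k_I,k_J)$ vanish, then $d\le n$ and $\Gamma_{uv}=\mathfrak t_{\mathbb C}$. For $u\neq\pm v$ we obtain
$$
\operatorname{rank}[J'_{u,+},J'_{v,-}]=4\,(n-r+\operatorname{rank}\varepsilon). \tag{4.3}
$$
This vanishes only for $r=d=n$ and $\varepsilon=0$, which is the duality of [11]. In particular, the dual of a hyperkähler manifold along a single circle is bi-hypercomplex only in four dimensions.

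### 4.2 Existence and uniqueness

We now allow an arbitrary generalized hyperkähler $M$, without a global $B$. We assume that $d=n$ and that $\mathfrak s=\mathfrak t_{x_0}$ has dimension at least $n-1$ at some point $x_0$.

The functions $H(k_I,k_J,k_K)$ are constant by Cartan's formula, and they vanish at $x_0$. Invariant potentials $B$ therefore exist locally. We choose one near $x_0$ and compute $\Gamma_{uv}$ at $x_0$.

The algebra $\mathfrak s$ acts faithfully on $T_{x_0}M$ by commuting skew-symmetric maps, which commute with both triples. Decompose
$$
T_{x_0}M=W_0\oplus W_1\oplus\dots\oplus W_p, \tag{4.4}
$$
where $W_0$ has weight zero and the other $W_j$ belong to distinct pairs of non-zero weights $\pm w_j$. Every summand is invariant under both triples, so its dimension is divisible by four.

Faithfulness gives $p\ge\dim\mathfrak s$. If $\dim\mathfrak s=n-1$, then $W_0$ contains the non-zero vector $k(x_0)$ for any $k\in\mathfrak t\setminus\mathfrak s$. Counting dimensions, we find $p=\dim\mathfrak s$, and every non-zero summand in (4.4) is four-dimensional.

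In four dimensions an orthogonal quaternionic triple spans one factor of $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. Two triples therefore either commute, or satisfy $J_{v,-}=J_{Rv,+}$ for some $R\in SO(3)$.

On $W_j$ with $j\ge1$, both triples commute with the orthogonal complex structure that generates the action of $\mathfrak s$. They must both span the factor that does not contain it. Thus $J_{v,-}=J_{R_jv,+}$ on $W_j$, and $W_j$ carries no chiral covector unless $u=R_jv$. There are now two cases.

**Case (a): $W_0=0$, or the triples span the same factor on $W_0$.** Outside finitely many graphs $u=R_jv$, there are no chiral covectors at $x_0$. Hence $m_{uv}(x_0)=0$, and $L_{uv}$ is the graph of a two-form at $x_0$. The pull-back of this form to $\mathfrak t$ vanishes, since the $k_I(x_0)$ span at most a line. We find
$$
\Gamma_{uv}=\mathfrak t_{\mathbb C}. \tag{4.5}
$$

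**Case (b): $W_0\neq0$, and the triples commute on $W_0$.** Outside the graphs $u=R_jv$, there is exactly one chiral covector $\xi$ up to scale. It is the $(1,0)$-form of the plane $\ker(J_{u,+}-J_{v,-})\subset W_0$.

Let $k\in\mathfrak t\setminus\mathfrak s$. Then $\xi(k)=0$ only if $k(x_0)$ is orthogonal to this plane, that is, only if $J_{u,+}k=-J_{v,-}k$ at $x_0$. This excludes one more graph in $S^2\times S^2$.

For the remaining pairs, $m_{uv}(x_0)=0$. The subspace $\Gamma_{uv}$ contains $\mathfrak s$, because these vectors vanish at $x_0$. It also contains $\xi|_{\mathfrak t}$, which spans the annihilator of $\mathfrak s$. Since $\dim\Gamma_{uv}=n$, we find
$$
\Gamma_{uv}=(\mathfrak s\oplus\operatorname{ann}\mathfrak s)_{\mathbb C}. \tag{4.6}
$$

In both cases (4.2) holds for an open dense set of pairs. This settles the question near $x_0$.

To extend the conclusion, cover $M$ by connected open sets with invariant potentials. On a connected overlap, two potentials differ by a closed invariant two-form $b$, and the functions $b(k_I,k_J)$ are constant. The function $m_{uv}$ does not depend on $B$, so by (A) admissibility passes from one open set to the next. The subspaces $\Gamma_{uv}$ change by the real shift $(\alpha,\beta)\mapsto(\alpha,\beta+b\alpha)$, which is the same for all $(u,v)$. Condition (4.2) therefore propagates over the connected manifold $M$.

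Together with Section 2.1, this proves our main result.

> **(B)** Let $M$ be a connected generalized hyperkähler manifold of dimension $4n$. Let $\mathfrak t$ be an $n$-dimensional space of commuting symmetries with $\dim\mathfrak t_{x_0}\ge n-1$ at some point $x_0$. Then near every point of $M^\circ$, exactly one duality frame is bi-hypercomplex. Near $x_0$ it is the Buscher dual along $\mathfrak t$ in case (a), and along $\mathfrak t_{x_0}$ in case (b). Consequently, $M^\circ$ is locally T-dual to a geometry given by the linear equations (2.2), with $n$ commuting affine symmetries (2.3).

For $n=1$ the condition on zeros is empty. The KK-monopole belongs to case (a), and we recover the duality of [5]. For general $n$, (B) extends the linear description of toric hyperkähler metrics [10] to geometries with torsion, under the stated condition on zeros.

The number $n-1$ is optimal. For $n\geq2$, take the flat hyperkähler space $\mathbb H^{n-2}\times\mathbb H^2$. Let $\mathfrak t$ be spanned by a tri-holomorphic rotation of each of the first $n-2$ factors, together with two translations $k$ and $J_1k$ of $\mathbb H^2$. Then $n-2$ of the generators vanish at the origin.

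The pair $(J_1,-J_1)$ is admissible, and its $\Gamma$ is the graph of $\pm i\omega_1|_{\mathfrak t}\ne0$. This subspace is not real. By (4.2), no frame is bi-hypercomplex.

## 5 T-duality from $SU(3)$ to a ring of NS5-branes

We now work out an example with torsion. Identify $\mathbb H$ with the real span of $SU(2)$. Put
$$
\mathbf i=\operatorname{diag}(i,-i),\qquad e=(0,1)^{\mathsf T},\qquad Y=\tfrac{i}{\sqrt3}\operatorname{diag}(1,1,-2).
$$
An element of $\mathfrak{su}(3)$ is written as
$$
X=x_0Y+\begin{pmatrix}x&\bar ze\\-(\bar ze)^\dagger&0\end{pmatrix},\qquad x_0\in\mathbb R,\quad x\in\operatorname{Im}\mathbb H,\quad z\in\mathbb H. \tag{5.1}
$$
The bi-invariant metric is $(X,X)=-\frac12\operatorname{tr}X^2=x_0^2+|x|^2+|z|^2$.

For $h\in SU(2)$, conjugation $X\mapsto h^{-1}Xh$ sends $(x_0+x,z)$ to $(h^{-1}(x_0+x)h,\,zh)$. Conjugation by $e^{tY}$ only multiplies $z$ from the left by a unit quaternion.

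Let $e_L=\mathsf g^{-1}d\mathsf g$ and $e_R=d\mathsf g\,\mathsf g^{-1}$. We take $H$ to be the Cartan form, with the sign for which left-invariant fields are $\nabla^+$-parallel. For a unit imaginary quaternion $u$, the two complex structures act as follows:

- $J_{u,+}$ multiplies the components $(x_0+x,\,z)$ of $e_L$ from the right by $\bar u$.
- $J_{u,-}$ multiplies the components $(-x_0+x,\,z)$ of $e_R$ from the right by $\bar u$.

These are the hypercomplex structures of [13], where either sign of $x_0$ is allowed.

The left- and right-invariant vector fields $Y^L$ and $Y^R$ are commuting symmetries, and $k=Y^R-Y^L$ vanishes at the identity. There $W_0=\{z=0\}$. The triples act on $x_0+x$ by right and left multiplication, so they commute on $W_0$. This is case (b) with $n=2$. By (B), the Buscher dual along $k$ alone is bi-hypercomplex.

We now compute this dual directly, which also gives an independent check of (B).

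A $\nabla^\pm$-parallel vector field $Z$ satisfies $d(gZ)=\pm\iota_ZH$. Hence $\iota_kH=-d(Y,e_L+e_R)$. An invariant $B$ therefore obeys
$$
\iota_kB=(Y,e_L+e_R)-df,\qquad k(f)=0,
$$
for a local function $f$. We also have $gk=(Y,e_R-e_L)$. The dual coordinate $\tilde y$ satisfies $d\tilde y(Q_\pm X)=(\iota_kB\mp gk)(X)$. In terms of $\tau=(\tilde y+f)/2$, this becomes
$$
d\tau(Q_+X)=(Y,e_L(X)),\qquad d\tau(Q_-X)=(Y,e_R(X)). \tag{5.2}
$$
The maps $Q_\pm$ leave the differentials of $k$-invariant functions unchanged.

We parametrize a dense open subset of $SU(3)$ by
$$
\mathsf g=e^{(t+y)Y}h_L\,a\,h_R\,e^{(t-y)Y},\qquad a=e^{\theta(E_{23}-E_{32})},\qquad 0<\theta<\tfrac\pi2, \tag{5.3}
$$
with $h_{L},h_R\in SU(2)$, so that $k=\partial_y$. There is one redundancy,
$$
(h_L,h_R,y)\to(h_Le^{\epsilon\mathbf i},\,e^{-\epsilon\mathbf i}h_R,\,y+\epsilon/\sqrt3),
$$
which we fix by any local condition on $(h_L,h_R)$.

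Write $\lambda=h_L^{-1}dh_L=\lambda_\parallel\mathbf i+\lambda_\perp$ and $\rho=dh_R\,h_R^{-1}$. Up to conjugation by $h_Re^{(t-y)Y}$, the form $e_L$ equals
$$
a^{-1}\big(\lambda+(dt+dy)Y\big)a+a^{-1}da+\rho+(dt-dy)Y.
$$
Multiplying the matrices, we find its components (5.1):
$$
\begin{aligned}
x_0&=2dt+\sqrt3\,\nu,\\
x&=\rho+\cos\theta\,\lambda_\perp+(\lambda_\parallel-\nu)\mathbf i,\\
z&=d\theta-\sin\theta\,\lambda_\perp-2\cot\theta\;\nu\,\mathbf i,
\end{aligned}
\qquad\text{where}\quad \nu=\tfrac12\sin^2\theta\,\big(\lambda_\parallel-\sqrt3(dt+dy)\big).
$$

The differential $dy$ appears only through $\nu$. By (5.2), transport with $Q_+$ replaces $x_0$ by $d\tau$. It therefore replaces $\nu$ by $d\psi$, where $\psi=(\tau-2t)/\sqrt3$. We obtain the coframe
$$
\begin{aligned}
\Theta_1&=d\tau+\rho+\cos\theta\,\lambda_\perp+(\lambda_\parallel-d\psi)\mathbf i,\\
\Theta_2&=d\theta-\sin\theta\,\lambda_\perp-2\cot\theta\,d\psi\,\mathbf i .
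\end{aligned} \tag{5.4}
$$
By (2.5), the dual metric is $g'=|\Theta_1|^2+|\Theta_2|^2$, and $J'_{u,+}$ multiplies each $\Theta_jh_R$ from the right by $\bar u$.

We next exhibit the affine coordinates. Define
$$
\begin{pmatrix}q^1\\q^2\end{pmatrix}=R_\psi\begin{pmatrix}s_1\,h_Lh_R\\ s_2\,h_L\mathbf ih_R\end{pmatrix},\qquad
R_\psi=\begin{pmatrix}\cos\psi&-\sin\psi\\ \sin\psi&\cos\psi\end{pmatrix}, \tag{5.5}
$$
with $s_1=e^\tau\cos^2\frac\theta2$ and $s_2=e^\tau\sin^2\frac\theta2$. Put $\kappa=\tan\frac\theta2$ and $\eta=R_\psi^{-1}dq$. Differentiation gives
$$
\begin{aligned}
\eta^1&=s_1h_L\big(d\tau-\kappa\,d\theta+\lambda+\rho-\kappa^2d\psi\,\mathbf i\big)h_R,\\
\eta^2&=s_2h_L\mathbf i\big(d\tau+\kappa^{-1}d\theta+\lambda_\parallel\mathbf i-\lambda_\perp+\rho-\kappa^{-2}d\psi\,\mathbf i\big)h_R .
\end{aligned}
$$
Using $\kappa^{\pm1}\sin\theta=1\mp\cos\theta$ and $2\kappa\cot\theta=1-\kappa^2$, we can rewrite these as
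$$
\eta^1=s_1h_L(\Theta_1-\kappa\Theta_2)h_R,\qquad \eta^2=s_2h_L\mathbf i(\Theta_1+\kappa^{-1}\Theta_2)h_R. \tag{5.6}
$$
Thus the $q^i$ are local coordinates, and $J'_{u,+}$ acts by $dq^i\mapsto dq^i\,\bar u$.

For the other triple, note that $-e_R$ is the form $e_L$ of $\mathsf g^{-1}$. Inversion acts on (5.3) by
$$
(t,y,\theta,h_L,h_R)\to(-t,\,y,\,-\theta,\,h_R^{-1},\,h_L^{-1}).
$$
By (5.2), transport with $Q_-$ replaces the component $x_0$ of $-e_R$ by $-d\tau$, and hence the corresponding $\nu$ by $-d\psi$. The sign of $x_0$ in the definition of $J_{u,-}$ restores $+d\tau$. So $J'_{u,-}$ is obtained from $J'_{u,+}$ by the substitution
$$
(\tau,\psi,\theta,h_L,h_R)\to(\tau,\,-\psi,\,-\theta,\,h_R^{-1},\,h_L^{-1}).
$$
This sends $(q^1,q^2)$ to $(\bar q^1,-\bar q^2)$. Hence $J'_{u,-}$ acts by $dq^i\mapsto u\,dq^i$, and the two triples commute.

Finally, (5.6) gives
$$
g'=\frac1{s_1+s_2}\left(\frac{|\eta^1|^2}{s_1}+\frac{|\eta^2|^2}{s_2}\right).
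$$
The quaternions $h_Lh_R$ and $h_L\mathbf ih_R$ are orthonormal, and
$$
\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\frac{\cos^2\sigma}{s_1^2\cos^2\sigma+s_2^2\sin^2\sigma}=\frac1{s_1(s_1+s_2)}.
$$
With $\sin^2\sigma$ in the numerator the result has $s_1\leftrightarrow s_2$, and with $\sin\sigma\cos\sigma$ it vanishes. We arrive at the following result.

> **(C)** The Buscher dual of $SU(3)$ along $Y^R-Y^L$ is locally $\mathbb H^2$, with right and left multiplication as its complex structures and with the metric
> $$
> g'=\int_0^{2\pi}\frac{d\sigma}{2\pi}\,\frac{|dq_\sigma|^2}{|q_\sigma|^2},\qquad q_\sigma=q^1\cos\sigma+q^2\sin\sigma. \tag{5.7}
> $$

The integrand is the throat metric of an NS5-brane on the plane $q_\sigma=0$. Thus (5.7) describes a uniform ring of five-branes through the origin, a continuous version of the superpositions of [11, 18].

A potential follows by superposing the $SU(2)\times U(1)$ potential of [14]. With $q_\sigma=\varphi_\sigma+\mathbf j\chi_\sigma$, and in the region where no $\varphi_\sigma$ vanishes, it is
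$$
K=\int_0^{2\pi}\frac{d\sigma}{2\pi}\left[\frac12\big(\log|\varphi_\sigma|^2\big)^2+\operatorname{Li}_2\!\left(-\frac{|\chi_\sigma|^2}{|\varphi_\sigma|^2}\right)\right]. \tag{5.8}
$$
The bracket satisfies $\partial_\varphi\partial_{\bar\varphi}[\,\cdot\,]=-\partial_\chi\partial_{\bar\chi}[\,\cdot\,]=|q_\sigma|^{-2}$, so (2.2) holds.

It is known that duality relates a WZW model to a $U(1)$ coset times a free boson [19]. A ring of parallel five-branes is also known to have a coset description [20]. What (C) adds is the twisted multiplet structure of the dual of $SU(3)$ and its form (5.7).

This example does not arise from a hyperkähler structure by an $O(2,2)$ transformation. The dual symmetries $\partial_\tau$ and $\partial_\psi$ are the dilatation and the rotation of $(q^1,q^2)$. For any $(u,v)$, their action on the corresponding chiral coordinates has determinant $(\varphi^1)^2+(\varphi^2)^2\not\equiv0$. Every pair is therefore admissible. By (A), $n_c'\le2$ at generic points in all frames, whereas a Kähler pair would need $n'_c=4$.

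## 6 Conclusion and discussions

We have studied the commutativity of complex structures over a whole $O(d,d)$ orbit. Under a transversality condition at one point, the multiplet content of every dual is fixed by constant Lagrangian subspaces. These subspaces can be evaluated at zeros of the Killing vectors.

This led to the existence and uniqueness result (B). The duality between the KK- and H-monopoles studied in [5] thereby extends to every dimension $4n$, with no assumption that the original geometry is torsion-free or has commuting complex structures. For $SU(3)$ it gives a dual description by two $\mathcal N=(4,4)$ twisted multiplets with the explicit potential (5.8).

Our results concern the local classical geometry. We have not determined the global identifications needed for an equivalence of conformal field theories. It would be interesting to know whether worldsheet instantons localize the ring (5.7) into separate five-branes, as they localize the H-monopole [21]. A second open problem is to find which solutions of (2.2) have smooth complete duals. By (B), this would address the classification of complete generalized hyperkähler manifolds with a $T^n$ action that has a fixed point.
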